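\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bc}{\mathbb C}
\newcommand{\bp}{\mathbb P}
\newcommand{\bv}{\mathbb V}
\newcommand{\bh}{\mathbb H}
\newcommand{\sO}{\mathscr O}
\newcommand{\sK}{\mathscr K}
\newcommand{\shom}{\mathscr{H}\kern-.5pt om}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\pardeg}{par-deg}

\title{Minimal energy local systems: short proofs and a sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

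\begin{abstract}
Wu proved that minimal energy local systems exist in every component of a smooth relative character variety with unitary local monodromy. He also proved that on a sphere with $n$ punctures, those of rank $r$ with generic local monodromy have at most two steps in their Hodge filtration once $n>5r^2-25$. We give a one-page proof of the second theorem, using Riemann--Roch and an elementary inequality for slopes. It needs only $n>r$, and we show that this threshold is optimal in every rank $r\geq 3$. We also reprove the existence theorem without the Bia{\l}ynicki-Birula decomposition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected projective complex curve of genus $g$, with $n$ distinct marked points forming a divisor $D=x_1+\dots+x_n$. Fix conjugacy classes $C=(C_1,\dots,C_n)$ in $\gl_r(\bc)$, each containing a unitary matrix. The \emph{relative character variety}
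\[
\chi=\chi(\pi_1(X\setminus D),\gl_r(\bc),C)
\]
parametrizes the semisimple rank $r$ local systems on $X\setminus D$ whose monodromy around $x_j$ belongs to $C_j$ for every $j$.

\subsection{Main results}
Some points of $\chi$ underlie polarizable complex variations of Hodge structure ($\bc$-VHS). If such a point is irreducible, its tangent space has a Hodge structure of weight one. Wu \cite{Wu} says that the point is \emph{of minimal energy} if only the types $(1,0)$ and $(0,1)$ occur; see Definition~\ref{def:min}. We give simpler proofs of his two main results.

As in \cite[Definition 3.7]{Wu}, the word \emph{smooth} will mean that every point of $\chi$ is irreducible. (Some such convention is needed, because minimal energy is defined only for irreducible local systems, and $\chi$ can be a single reducible point.) The local monodromy is \emph{generic} if $\chi$ is smooth and each $C_j$ has $r$ distinct eigenvalues. The first result is \cite[Theorem 1.1]{Wu}.

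\begin{theorem}\label{thm:exist}
Suppose that $\chi$ is smooth and nonempty. Then each connected component of $\chi$ contains a local system of minimal energy.
\end{theorem}

For $g>0$ these local systems are unitary \cite[Proposition 4.15]{Wu}. For $g=0$ they need not be, and the principal question is how long their Hodge filtration can be.

\begin{theorem}\label{thm:bound}
Let $\bv$ be an irreducible local system of rank $r$ and of minimal energy on $\bp^1\setminus\{x_1,\dots,x_n\}$. Assume that each local monodromy is unitary with $r$ distinct eigenvalues. If
\[
n>r,
\]
or if $r\leq 2$, then the Hodge filtration of the $\bc$-VHS on $\bv$ has at most two steps.
\end{theorem}

Since $5r^2-25>r$ for $r\geq3$, this contains \cite[Theorem 1.2]{Wu}, which assumes generic local monodromy and $n>5r^2-25$. The new threshold cannot be lowered: for each $r\geq 3$, Example~\ref{ex:sharp} has $n=r$, generic local monodromy, and three steps.

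\subsection{History and motivation}
Benedetto and Goldman \cite{BG} found compact components in relative $\mathrm{SL}_2(\mathbb R)$-character varieties of the four-punctured sphere. Deroin and Tholozan \cite{DT} constructed such components for any number of punctures, and Mondello \cite{Mon} recovered them from Higgs bundles. Tholozan--Toulisse \cite{TT} and Feng--Zhang \cite{FZ} then treated further Hermitian groups. Wu introduced minimal energy as a common explanation for these examples.

The only earlier proof of the two-step theorem that we know is in \cite[Section 5]{Wu}. It studies the kernel and cokernel of each graded piece of the adjoint Higgs field, proves that the cokernels are locally free, and bounds their ranks and degrees. Together with semistability of the adjoint Higgs bundle, this bounds $n$ by a quotient of two sums of ranks, which is then estimated in terms of $r$. Wu points out that the result is not sharp, and that $n\geq4$ suffices in rank three.

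Our proof cuts the graded Higgs bundle into just three parts: the top piece $S$, the bottom piece $Q$, and the sum $B$ of the pieces in between. If $B\neq0$, minimal energy forces the spaces of parabolic maps $S\to B$ and $B\to Q$ to have total dimension at least $(n-2)\rank S\cdot\rank Q$. Riemann--Roch and a triangle inequality for slopes bound the same dimension by $\rank B\cdot\max(\rank S,\rank Q)$. Hence $n-2\leq\rank B\leq r-2$. No analysis of kernel or cokernel sheaves is required, and neither is semistability of the adjoint bundle. Stability enters only through Schur's lemma.

Two ideas in this argument come from earlier work. Studying minima through the graded deformation complex goes back to Hitchin \cite{Hit}; see \cite{GLM} for a parabolic version. The fact that $\shom(S_\star,Q_\star)$ has slope $-1$ appears in the proof of \cite[Lemma 5.6]{Wu}, and we reprove it below.

For Theorem~\ref{thm:exist} the simplification is more modest. We keep Wu's strategy of finding a fixed point of the $\bc^\times$-action with no negative tangent weight. He obtains it from the Bia{\l}ynicki-Birula decomposition \cite{BB}, using Sumihiro's work \cite{Sum} to check the hypotheses. We read it off directly from an equivariant projective embedding. Looking at the lowest weight of such an embedding is a classical device; compare Simpson \cite[Section 11]{Sim94}.

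\subsection{Structure of the paper}
Section~\ref{sec:par} fixes notation and proves the inequality for slopes. Section~\ref{sec:vhs} recalls the dictionary between local systems and Higgs bundles. Section~\ref{sec:min} defines minimal energy and proves Theorem~\ref{thm:exist}. Theorem~\ref{thm:bound} is proved in Section~\ref{sec:zero}, independently of Theorem~\ref{thm:exist}, and Section~\ref{sec:sharp} shows that it is sharp. No proof relies on a result of \cite{Wu}.

\section{Parabolic bundles}\label{sec:par}

Put $L=\Omega^1_X(\log D)$. For a nonzero vector bundle $W$, we write $\mu(W)=\deg W/\rank W$ for its ordinary slope.

\begin{definition}
A \emph{parabolic bundle} $E_\star$ on $(X,D)$ consists of a vector bundle $E$ and, for each $j$, a flag and weights
\[
E_{x_j}=E_j^1\supsetneq\dots\supsetneq E_j^{n_j+1}=0,\qquad 0\leq\alpha_j^1<\dots<\alpha_j^{n_j}<1.
\]
The weight $\alpha_j^i$ is always counted with multiplicity $\dim E_j^i/E_j^{i+1}$. The weights are \emph{distinct} if all these multiplicities equal one. The \emph{parabolic degree} $\pardeg E_\star$ is $\deg E$ plus the sum of all the weights. A subbundle inherits a parabolic structure by intersection with the flags.
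\end{definition}

A frame of $E$ near $x_j$ is \emph{adapted} if each $E_j^i$ is spanned by some of its vectors. A frame vector lying in $E_j^i\setminus E_j^{i+1}$ is given the weight $\alpha_j^i$.

\begin{definition}\label{def:hom}
Let $F_\star$ and $G_\star$ be parabolic bundles. A local homomorphism $F\to G$ is \emph{parabolic} if, in adapted frames at each $x_j$, its matrix entry from a vector of weight $\alpha$ to a vector of weight $\beta$ vanishes at $x_j$ whenever $\alpha>\beta$. It is \emph{strongly parabolic} if this entry vanishes at $x_j$ whenever $\alpha\geq\beta$. These homomorphisms form locally free sheaves
\[
\widehat{\shom}(F_\star,G_\star)\subseteq\shom(F_\star,G_\star)\subseteq F^\vee\otimes G,
\]
the hat indicating the strongly parabolic ones. We regard them as ordinary vector bundles.
\end{definition}

The first two sheaves coincide if $F_\star$ and $G_\star$ share no weight at any $x_j$. For nonzero $F$ and $G$, set
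\[
\mu(F,G)=\mu\bigl(\shom(F_\star,G_\star)\bigr).
\]

\begin{lemma}\label{lem:triangle}
Any three nonzero parabolic bundles $F_\star$, $G_\star$, $H_\star$ satisfy
\[
\mu(F,G)+\mu(G,H)\leq\mu(F,H).
\]
\end{lemma}

\begin{proof}
Among the pairs $(\alpha,\beta)$ formed by a weight of $F_\star$ and a weight of $G_\star$ at $x_j$, let $P_j(F,G)$ be the proportion with $\alpha>\beta$. Each such pair imposes one vanishing condition on $F^\vee\otimes G$, so
\[
\mu(F,G)=\mu(G)-\mu(F)-\sum_{j=1}^nP_j(F,G).
\]
If $\alpha>\gamma$, then $\alpha>\beta$ or $\beta>\gamma$. Averaging over all triples $(\alpha,\beta,\gamma)$ of weights of $F_\star$, $G_\star$, $H_\star$ at $x_j$ gives $P_j(F,H)\leq P_j(F,G)+P_j(G,H)$, and the lemma follows.
\end{proof}

\begin{definition}
A \emph{Higgs bundle} will mean a pair $(E_\star,\theta)$ with $\pardeg E_\star=0$ and $\theta\in H^0(\widehat{\shom}(E_\star,E_\star)\otimes L)$. It is \emph{stable} (resp.\ \emph{semistable}) if every subbundle $0\neq F\subsetneq E$ with $\theta(F)\subseteq F\otimes L$ has negative (resp.\ nonpositive) parabolic degree.
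\end{definition}

We use \emph{Schur's lemma} in its usual form: a parabolic endomorphism of a stable Higgs bundle that commutes with $\theta$ is a scalar. Indeed, after subtracting an eigenvalue, a nonscalar one would have a kernel or a saturated image violating stability; see \cite[Section 3]{Tha}.

\section{Variations of Hodge structure}\label{sec:vhs}

The classes $C_j$ determine weights with multiplicities, by writing their eigenvalues as $e^{-2\pi i\alpha}$ with $\alpha\in[0,1)$. Let $M$ be the moduli space of semistable Higgs bundles of rank $r$ with these weights \cite{Yok93}. It has an algebraic $\bc^\times$-action $t\cdot(E_\star,\theta)=(E_\star,t\theta)$.

\begin{definition}
A \emph{grading} of $(E_\star,\theta)$ is a decomposition of parabolic bundles $E_\star=\bigoplus_{p\in\mathbb Z}E^p_\star$ such that $\theta(E^p)\subseteq E^{p-1}\otimes L$.
\end{definition}

We need the following form of nonabelian Hodge theory. The bijection and part (2) are due to Simpson \cite[p.~718 and Theorem 8]{Sim90}. For the topological assertion, see \cite{BiB} and \cite[Section 7]{BGM}.

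\begin{theorem}\label{thm:nah}
\leavevmode
\begin{enumerate}
\item The irreducible locus of $\chi$ is homeomorphic to the stable locus of $M$.
\item A stable Higgs bundle is fixed by $\bc^\times$ if and only if it has a grading, and if and only if the corresponding local system underlies a $\bc$-VHS. In that case the $E^p$ restrict on $X\setminus D$ to the graded pieces of the Hodge filtration.
\end{enumerate}
\end{theorem}

By Schur's lemma, a grading of a stable Higgs bundle has no gaps, since projection onto one side of a gap commutes with $\theta$. It is also unique up to shift, since the difference of two grading operators commutes with $\theta$. We therefore write
\[
E_\star=E^1_\star\oplus\dots\oplus E^N_\star,\qquad E^p\neq0\quad(1\leq p\leq N),
\]
where $N\leq r$ is the number of steps in the Hodge filtration.

\section{Minimal energy local systems}\label{sec:min}

Let $(E_\star,\theta)$ be stable and graded. Its deformation complex, placed in degrees $0$ and $1$, is
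\[
\sK=\Bigl[\shom(E_\star,E_\star)\xrightarrow{\ [\theta,\,\cdot\,]\ }\widehat{\shom}(E_\star,E_\star)\otimes L\Bigr].
\]
It is the direct sum of the complexes $\sK^k=[V^k\to\widehat V^{k-1}\otimes L]$, where
\[
V^k=\bigoplus_p\shom(E^p_\star,E^{p+k}_\star),\qquad
\widehat V^k=\bigoplus_p\widehat{\shom}(E^p_\star,E^{p+k}_\star).
\]
The hypercohomology $\bh^1(\sK^k)$ is the part of Hodge type $(k,1-k)$ in $\bh^1(\sK)$. As for any two-term complex, there is an exact sequence
\begin{equation}\label{eq:les}
H^0(V^k)\to H^0(\widehat V^{k-1}\otimes L)\to\bh^1(\sK^k)\to H^1(V^k)\to H^1(\widehat V^{k-1}\otimes L).
\end{equation}

\begin{definition}\label{def:min}
A stable graded Higgs bundle, or its local system, is \emph{of minimal energy} if $\bh^1(\sK^k)=0$ for all $k\notin\{0,1\}$.
\end{definition}

This is \cite[Definition 4.3]{Wu}. Wu divides out the scalar endomorphisms, but that affects only $\sK^0$ and $\sK^1$. By a standard duality, half of the conditions suffice.

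\begin{lemma}\label{lem:dual}
If $\bh^1(\sK^k)=0$ for all $k<0$, then $(E_\star,\theta)$ is of minimal energy.
\end{lemma}

\begin{proof}
The trace pairing $V^k\otimes(\widehat V^{-k}\otimes L)\to\Omega^1_X$ is perfect. This is seen entry by entry in adapted frames, because exactly one of $\alpha>\beta$ and $\beta\geq\alpha$ holds. Moreover $\tr([\theta,f]f')=-\tr(f[\theta,f'])$. Serre duality thus gives $\bh^1(\sK^k)^\vee\cong\bh^1(\sK^{1-k})$.
\end{proof}

\subsection{The Hitchin map}
The following foundational facts are used only for Theorem~\ref{thm:exist}. For (1), see \cite{Yok93}, especially Theorem 5.10. For (2), see \cite{Yok95} and the exposition in \cite[Section 3]{Tha}.

\begin{theorem}\label{thm:moduli}
\leavevmode
\begin{enumerate}
\item The space $M$ is quasi-projective, and the Hitchin map
\[
h\colon M\to\bigoplus_{i=1}^rH^0(L^{\otimes i}),\qquad (E_\star,\theta)\mapsto\bigl(\tr(\wedge^i\theta)\bigr)_i,
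\]
is proper.
\item At a stable point, $M$ is smooth, and its tangent space is the space $\bh^1(\sK)$ of first-order deformations.
\end{enumerate}
\end{theorem}

For $z\in M$, the $i$th component of $h(t\cdot z)$ is $t^i$ times that of $h(z)$, so $t\mapsto h(t\cdot z)$ extends over $t=0$. By the valuative criterion of properness, $\lim_{t\to0}t\cdot z$ exists in $M$.

\subsection{The lowest weight}
Sumihiro's theorem \cite[Theorem 1]{Sum} says that a normal quasi-projective variety with a $\bc^\times$-action has an equivariant locally closed embedding into a projective space with a linear action.

\begin{lemma}\label{lem:lowest}
Let $\bc^\times$ act on a nonempty smooth connected quasi-projective variety $Z$, and suppose that $\lim_{t\to0}t\cdot z$ exists in $Z$ for all $z\in Z$. Then there is a fixed point $y$ such that $T_yZ$ has no negative weight.
\end{lemma}

\begin{proof}
Embed $Z$ equivariantly in $\bp^m$, with action $[z_i]\mapsto[t^{w_i}z_i]$. Discard the coordinates that vanish identically on $Z$, and number the others so that $w_0$ is the smallest weight. On the chart $\mathbb A^m=\{z_0\neq0\}$ the action is linear, with weights $w_i-w_0\geq0$. Take any $z\in Z\cap\mathbb A^m$. Its limit $y\in Z$ is a fixed point lying in this chart, and $T_yZ$ is a subrepresentation of $T_y\mathbb A^m$.
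\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}
By hypothesis all points of $M$ are stable, so a component of $\chi$ corresponds to a smooth connected component $Z$ of $M$. The connected group $\bc^\times$ preserves $Z$. Let $y=(E_\star,\theta)\in Z$ be given by Lemma~\ref{lem:lowest}. It is graded by Theorem~\ref{thm:nah}.

We compute the action on $T_yZ=\bigoplus_k\bh^1(\sK^k)$. The automorphism $g_t$ of $E_\star$ that multiplies $E^p$ by $t^p$ identifies $(E_\star,t\theta)$ with $(E_\star,\theta)$. A class in $\bh^1(\sK^k)$ is represented by a \v{C}ech cocycle $(f,\phi)$, where $f$ has values in $V^k$ and deforms the transition functions, and $\phi$ has values in $\widehat V^{k-1}\otimes L$ and deforms $\theta$. The element $t$ sends this cocycle to
\[
(g_tfg_t^{-1},\,t\,g_t\phi g_t^{-1})=t^k(f,\phi).
\]
So $\bh^1(\sK^k)$ has weight $k$, and it vanishes for $k<0$ by the choice of $y$. Lemma~\ref{lem:dual} shows that $y$ is of minimal energy. \qed

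\section{Genus zero}\label{sec:zero}

Now let $X=\bp^1$, so that $L\cong\sO(n-2)$. Throughout this section, $(E_\star,\theta)$ is a Higgs bundle of minimal energy with distinct weights and with $N\geq3$ graded pieces. Put
\[
S_\star=E^N_\star,\qquad B_\star=E^2_\star\oplus\dots\oplus E^{N-1}_\star,\qquad Q_\star=E^1_\star.
\]
Their ranks $s$, $b$, $q$ are positive and add up to $r$.

\begin{proposition}\label{prop:main}
We have $(n-2)\min(s,q)\leq b$.
\end{proposition}

This is trivial for $n\leq2$, so assume $n\geq3$. If a nonzero vector bundle $W$ on $\bp^1$ has $H^1(W)=0$, then for every $m\geq0$,
\begin{equation}\label{eq:rr}
H^1(W(m))=0\qquad\text{and}\qquad h^0(W(m))=\bigl(\mu(W)+m+1\bigr)\rank W.
\end{equation}
The first assertion holds because $W$ embeds in $W(m)$ with torsion quotient, and the second is then Riemann--Roch.

\begin{lemma}\label{lem:vanish}
For every $k<0$, we have $H^1(V^k)=0$ and $h^0(V^k)\geq h^0(V^{k-1}(n-2))$.
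\end{lemma}

\begin{proof}
Different pieces $E^p_\star$ share no weight at any $x_j$, so $\widehat V^{k-1}=V^{k-1}$. Since $\bh^1(\sK^k)=0$, the sequence \eqref{eq:les} gives a surjection and an injection
\[
H^0(V^k)\twoheadrightarrow H^0(V^{k-1}(n-2)),\qquad H^1(V^k)\hookrightarrow H^1(V^{k-1}(n-2)).
\]
The surjection proves the inequality. By the injection and \eqref{eq:rr}, the vanishing of $H^1(V^{k-1})$ implies that of $H^1(V^k)$. As $V^k=0$ for $k\leq-N$, induction on $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The bundles $\shom(S_\star,Q_\star)$, $\shom(S_\star,B_\star)$ and $\shom(B_\star,Q_\star)$ are direct summands of $\bigoplus_{k<0}V^k$. By Lemma~\ref{lem:vanish} their $H^1$ vanishes, so \eqref{eq:rr} applies to all three.

Let $f$ be a global section of $V^{1-N}=\shom(S_\star,Q_\star)$, viewed as an endomorphism of $E_\star$. Then $\theta f=0$ because $\theta$ kills $Q$, and $f\theta=0$ because the image of $\theta$ has no component in $S\otimes L$. By Schur's lemma $f$ is a scalar, and it is nilpotent, so $f=0$. Hence \eqref{eq:rr} gives
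\[
\mu(S,Q)=-1\qquad\text{and}\qquad h^0(V^{1-N}(n-2))=(n-2)sq.
\]

Set $u=1+\mu(S,B)$ and $v=1+\mu(B,Q)$. By \eqref{eq:rr},
\[
h^0(\shom(S_\star,B_\star))=sbu,\qquad h^0(\shom(B_\star,Q_\star))=bqv.
\]
In particular $u,v\geq0$. Lemma~\ref{lem:triangle} gives $u+v\leq2+\mu(S,Q)=1$.

Finally, $V^{2-N}=\shom(S_\star,E^2_\star)\oplus\shom(E^{N-1}_\star,Q_\star)$ is a direct summand of $\shom(S_\star,B_\star)\oplus\shom(B_\star,Q_\star)$. Lemma~\ref{lem:vanish} with $k=2-N<0$ now yields
\[
(n-2)sq\;\leq\;h^0(V^{2-N})\;\leq\;b(su+qv)\;\leq\;b\max(s,q).
\]
Divide by $\max(s,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The Higgs bundle of $\bv$ is of minimal energy and has distinct weights. If the Hodge filtration has $N\geq3$ steps, then $r\geq3$, and Proposition~\ref{prop:main} gives $n-2\leq b\leq r-2$. This contradicts the hypothesis.
\end{proof}

\section{Sharpness of Theorem~\ref{thm:bound}}\label{sec:sharp}

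Equality $n=r$ in the last proof forces $(s,b,q)=(1,r-2,1)$. These ranks do occur. As in the two-step examples of \cite{TT} and \cite[Section 6]{Wu}, we write down the Higgs bundle explicitly.

\begin{example}\label{ex:sharp}
Let $n=r\geq3$, and fix an isomorphism $L\cong\sO(n-2)$. Put $A=H^0(\bp^1,\sO(n-3))$, a space of dimension $n-2$, and set
\[
E^3=\sO,\qquad E^2=A\otimes\sO,\qquad E^1=\sO(-1).
\]
Let $\theta\colon E^3\to E^2\otimes L$ be any nonzero map, and let $\theta\colon E^2\to E^1\otimes L=\sO(n-3)$ be evaluation of sections.

Choose weights $0<\alpha_j^1<\dots<\alpha_j^r$ with $\sum_{i,j}\alpha_j^i=1$. At each $x_j$, give the smallest weight to $E^3$, the largest to $E^1$, and the others to an arbitrary complete flag in $E^2_{x_j}$. Then $E_\star=\bigoplus_pE^p_\star$ has parabolic degree zero. For $p>p'$, every local homomorphism $E^p\to E^{p'}$ is strongly parabolic. In particular, $(E_\star,\theta)$ is a graded Higgs bundle.

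\emph{The weights are generic.} In any rank $r$ parabolic bundle with these weights, the weights of a nonzero proper subbundle $F$ have sum in $(0,1)$. Thus
\begin{equation}\label{eq:small}
\deg F<\pardeg F_\star<\deg F+1.
\end{equation}
So $\pardeg F_\star\neq0$, and semistability implies stability.

\emph{The Higgs bundle is stable.} By \eqref{eq:small}, it suffices to exclude a nonzero $\theta$-invariant subbundle $F$ with $\deg F\geq0$. Since $E\cong\sO^{\oplus(n-1)}\oplus\sO(-1)$, such an $F$ has the form $W\otimes\sO$ for a subspace $W\subseteq H^0(E)=\bc\oplus A$. In particular $F\subseteq E^3\oplus E^2$. For $(c,a)\in W$, the component of $\theta(c,a)$ in $E^1\otimes L$ is the section $a$, so invariance forces $a=0$. Hence $F=E^3$, which is not invariant.

\emph{The Higgs bundle is of minimal energy.} The only nonzero $V^k$ with $k<0$ are
\[
V^{-1}=(A\otimes\sO)\oplus(A^\vee\otimes\sO(-1))\qquad\text{and}\qquad V^{-2}=\widehat V^{-2}=\sO(-1).
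\]
Both have vanishing $H^1$, and the map $H^0(V^{-1})\to H^0(\widehat V^{-2}\otimes L)$ is the identity of $A$. By \eqref{eq:les}, $\bh^1(\sK^k)=0$ for all $k<0$, and Lemma~\ref{lem:dual} applies.

Theorem~\ref{thm:nah} now gives an irreducible minimal energy local system of rank $r$ on a sphere with $r$ punctures. Its local monodromy is unitary and generic, and its Hodge filtration has three steps, with Hodge numbers $(1,r-2,1)$.
\end{example}

\end{document}
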